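\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{Summation-by-parts difference operators of arbitrarily high order on Cartesian grids for Lipschitz domains by cell merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
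\maketitle

\begin{center}
\small
\begin{minipage}{0.9\textwidth}
\textbf{Abstract.}
We study boundary closures of central difference formulas on a uniform Cartesian grid that is cut by the boundary of an arbitrary Lipschitz domain in $\R^d$. By merging the cut cells into large elements, we construct for every formula of order $2q$ a summation-by-parts closure of degree $q-1$ with a positive diagonal norm. The resulting method for symmetric hyperbolic systems is energy stable and converges with order $q$, and the norm of its spatial operator exceeds that on the uncut grid by an arbitrarily small fraction. We also prove that the degree $q$, which is classical on intervals and boxes, cannot be reached on any bounded $C^1$ domain in two or more dimensions, even with a nondiagonal norm.
\end{minipage}
\end{center}

\section{Introduction}

We construct provably stable finite difference methods of arbitrarily high order on Cartesian grids that do not fit the domain. The standard tool for the stability of high-order differences is the summation-by-parts (SBP) property of Kreiss and Scherer \cite{KS74,KS77}, combined with a weak imposition of the boundary conditions \cite{CGA}. On an interval, the central formula of order $2q$ has SBP closures with a diagonal norm that are exact for polynomials of degree $q$, and this degree is maximal \cite{KS77,Strand,LLN}. Diagonal norms are of particular value because they also give entropy stable schemes for nonlinear systems \cite{FC,ChenShu}. Tensor products carry these operators to boxes, but other domains have to be covered by mapped, body-fitted blocks \cite{SN}. This paper answers the question of whether the central formulas have SBP closures on the unfitted grid in a general domain, and of what degree.

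Stable embedded boundary differences have been studied for a long time, see e.g., \cite{AD,KP,AP,MA,SBL}. These methods have a fixed order, and they are tied to a particular equation or built on each grid line separately. Hicken et al. \cite{HDZ} showed that a diagonal-norm SBP operator on a single element can be obtained from a positive quadrature. In general it is a full matrix. The closest work to ours is that of Hicken, Yan and Kaur \cite{HYK}, who assemble sparse SBP operators on point clouds from a temporary cut-cell mesh. There the positivity of the norm is imposed by a global system of linear inequalities, which need not be solvable for a given cloud, and the operators are not required to reduce to a prescribed difference formula. To our knowledge, no existence theorem of arbitrary order is available for closures of the central formulas on curved domains, with or without a bound that excludes the small cut cell problem.

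Our starting point is the cell merging of Chen and Liu \cite{CL1,CL2}. For elliptic interface problems in the plane, they turn a Cartesian mesh automatically into an induced mesh all of whose elements are large, also at the corners of the interface. Polynomials on large elements obey inverse estimates that do not depend on the cut \cite{CLX}. Merging is also used in \cite{JL,BVM}. For conservation laws, we refer to the recent discontinuous Galerkin methods on merged cells and macro-elements in \cite{Liu,FKXZ}, and to \cite{TC} for SBP operators on individual cut elements.

Our main purpose is to show that an induced mesh reduces the closure problem to small, independent problems that are always solvable. The unknowns remain point values, and the large elements serve only to build the matrices. For every bounded Lipschitz domain in any dimension and every central formula of order $2q$, we obtain a closure of degree $q-1$ with a diagonal norm. It can use the grid points alone, or a few additional nodes on the boundary, in which case the boundary matrices are diagonal too. The larger the elements are, the closer the weights and the operator norm come to those of the uncut grid. The main difficulty is that the local problems must be compatible with each other, with the prescribed interior formula and with the exact boundary, for all $d$ directions and a single norm. We overcome it by an Euler--Maclaurin formula that is cut off near the boundary. We then show that the degree $q-1$ is maximal as soon as the boundary is oblique to the grid at one point. A loss of one order of a different kind is known for interpolation between nonconforming SBP blocks \cite{LN,AWW}.

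The paper is arranged as follows. Section 2 defines the closures and proves stability and an error estimate for hyperbolic systems under two assumptions. Section 3 gives the merging algorithm and constructs closures that satisfy these assumptions. Section 4 proves the order barrier, and section 5 contains some examples.

\section{The embedded boundary difference method}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Ga$ and unit outer normal $n$. Let $\cG=x_*+h\mathbb Z^d$ be a grid in an arbitrary position $x_*$, and set $Z^0=\cG\cap\Om$. We fix a central difference formula
\[
(D_i^0u)(x)=\frac1h\sum_{k=-r}^ra_k\,u(x+khe_i),\qquad a_{-k}=-a_k,\quad i=1,\dots,d,
\]
of exact order $2q$, $q\ge1$, that is,
\begin{equation}\label{order}
\sum_ka_kk^j=\delta_{j1}\quad(0\le j\le 2q),\qquad \gamma:=\sum_ka_kk^{2q+1}\ne0.
\end{equation}
We write $P_p$ for the polynomials of total degree at most $p$. When a matrix acts on a function, it acts on the vector of its nodal values.

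Let $Z\subset\R^d$ be a finite set of nodes. Let $Y\subset\Ga$ be a finite set of points at which $n$ exists, with weights $b_y>0$. Let $H,Q_1,\dots,Q_d$ be matrices on $\R^Z$, where the norm matrix $H$ is symmetric positive definite, and let $R:\R^Z\to\R^Y$ be linear. We set $D_i=H^{-1}Q_i$, $(u,v)_H=v^THu$ and $\|v\|^2=(v,v)_H$.

\begin{Def}\label{def:sbp}
(SBP closure) A family of such objects with $h\to0$ is called an SBP closure of degree $p$ if the following rules hold with a constant $C_0$ independent of $h$.
\begin{description}
\item[$1.$] The nodes with $\dist(x,\Ga)>C_0h$ are the points of $Z^0$ with this property. At these nodes $(Hu)_x=h^du(x)$ and $(D_iu)_x=(D_i^0u)(x)$ for every function $u$.
\item[$2.$] For $u\in P_p$, $D_iu=\pa_iu$ on $Z$ and $Ru=u$ on $Y$.
\item[$3.$] $Q_i+Q_i^T=E_i$, where $v^TE_iu=\sum_{y\in Y}b_yn_i(y)(Ru)_y(Rv)_y$.
\item[$4.$] Every ball of radius $h$ contains at most $C_0$ points of $Z\cup Y$. The entries of $H,Q_i,R$ vanish between points that are more than $C_0h$ apart. The entries of $h^{-d}H$, $h^{1-d}Q_i$, $R$ and the numbers $h^{1-d}b_y$ are at most $C_0$ in modulus.
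\end{description}
\end{Def}

Rule 3 is the discrete Gauss formula. The definition allows nondiagonal norms, ghost points and very small weights. The closures that we construct have two further properties. To state them, suppose $Z^0\subset Z$, and let $S_i$ be the skew-symmetric matrix on $\R^Z$ whose entry in position $(x,x+khe_i)$ is $h^{d-1}a_k$ if both points are in $Z^0$, and whose other entries vanish. Let $\eps\in(0,1/2]$.

\medskip\noindent
{\bf Assumption (H1)}: $H={\rm diag}(H_x)$, $|h^{-d}H_x-1|\le\eps$ for $x\in Z^0$, $\sum_yb_y=|\Ga|$, and for all $u,v\in\R^Z$,
\[
|v^T(Q_i-S_i)u|\le\eps h^{-1}\|u\|\,\|v\|,\qquad \sum_{y\in Y}b_y|(Rv)_y|^2\le\eps h^{-1}\|v\|^2 .
\]

\noindent
{\bf Assumption (H2)}: There is a symmetric bilinear form $J$, involving only nodes within $O(h)$ of $\Ga$, with $0\le J(v,v)\le\eps h^{-1}\|v\|^2$ and the following property. For all $u$ with $\|u\|_{C^{p+2}(\R^d)}\le1$ and all $v\in\R^Z$,
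\begin{gather}
|(D_iu-\pa_iu,v)_H|\le Ch^{p+1}\big(\|v\|+J(v,v)^{1/2}\big),\label{H2a}\\
J(u,u)^{1/2}\le Ch^{p+1},\qquad \max_{y\in Y}|(Ru)_y-u(y)|\le Ch^{p+2},\label{H2b}
\end{gather}
where $C$ is independent of $h$ and $x_*$.
\medskip

We consider the symmetric hyperbolic system
\begin{equation}\label{pde}
\pa_tu+\sum_{i=1}^dA_i\pa_iu=f\ \ \mbox{in }\Om\times(0,T),\qquad (A_n-M)u=g\ \ \mbox{on }\Ga\times(0,T),
\end{equation}
with given initial values. The $A_i$ are constant symmetric matrices, $A_n=\sum_in_iA_i$, and $M=M(y)$ is a bounded matrix function with $M+M^T\ge0$ \cite{Fried}. The boundary may be characteristic. The discrete operators act componentwise. For $\mu\in\{0,1\}$ we define
\[
\cB(w,v)=\sum_{i=1}^d(A_iD_iw,v)_H-\frac12\sum_{y\in Y}b_y\big((A_n-M)Rw\big)_y\cdot(Rv)_y+\mu J(w,v).
\]
The difference method is to find a grid function $U(t)$ such that $U(0)=u(0)$ on $Z$ and
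\begin{equation}\label{scheme}
(U',v)_H+\cB(U,v)=(f,v)_H-\frac12\sum_{y\in Y}b_y\,g(y)\cdot(Rv)_y\qquad\mbox{for all }v.
\end{equation}
Outside a layer of width $O(h)$ this is the plain central scheme. The norm of $\sum_iA_iD^0_i$ on $\ell^2(\cG)$ is $\lambda/h$, where $\lambda=\max_{\xi\in\R^d}|\sum_{i,k}a_k\sin(k\xi_i)A_i|$. We can now state the main result of this section.

\begin{thm}\label{thm:error}
Let an SBP closure of degree $p$ satisfy (H1) and (H2). Then
\begin{equation}\label{stab}
\cB(v,v)\ge\mu J(v,v)\ge 0,\qquad |\cB(w,v)|\le(\lambda+C_A\eps)h^{-1}\|w\|\,\|v\|,
\end{equation}
where $C_A$ depends only on $d$, the $a_k$, the $A_i$ and $M$. Suppose that $u\in C^1([0,T];C(\R^d))\cap C([0,T];C^{p+2}(\R^d))$ satisfies the equation in $\bar\Om$, and the boundary condition wherever $n$ exists. Then, with $C$ independent of $h$ and $x_*$,
\[
\max_{0\le t\le T}\|U(t)-u(t)\|\le
\begin{cases}Ch^{p+1}&\mbox{if }\mu=1,\\ Ch^{p+1/2}&\mbox{if }\mu=0.\end{cases}
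\]
\end{thm}

\begin{proof}
By rule 3, $\cB(v,v)=\frac12\sum_yb_y(MRv)_y\cdot(Rv)_y+\mu J(v,v)$, which gives the first inequality. The matrix $\sum_iA_i\otimes S_i$ is a compression of $h^d\sum_iA_iD_i^0$ to $Z^0$. By (H1), its bilinear form is therefore bounded by $\lambda(1-\eps)^{-1}h^{-1}\|w\|\|v\|$. All other terms of $\cB$ are bounded by multiples of $\eps h^{-1}\|w\|\|v\|$. This proves \eqref{stab}.

The error $e=U-u$ satisfies $e(0)=0$ and
\[
(e',v)_H+\cB(e,v)=-\sum_i(A_i(D_iu-\pa_iu),v)_H+\frac12\sum_yb_y\big((A_n-M)(Ru-u)\big)_y\cdot(Rv)_y-\mu J(u,v).
\]
By (H1) and \eqref{H2b}, the boundary sum is at most $Ch^{p+3/2}\|v\|$. Taking $v=e$ and using (H2), we get
\[
\frac12\frac{d}{dt}\|e\|^2+\mu J(e,e)\le Ch^{p+1}\big(\|e\|+J(e,e)^{1/2}\big).
\]
If $\mu=1$, we absorb the last term by Young's inequality. If $\mu=0$, we use $J(e,e)^{1/2}\le h^{-1/2}\|e\|$. Gronwall's lemma gives the result.
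\end{proof}

The order $p+1$ for a closure of degree $p$ is the gain familiar from the one-dimensional theory of Gustafsson \cite{Gus}. Here it comes from the energy method alone.

\section{The merging algorithm and the closure}

In this section we fix $0\le p\le q-1$ and construct closures of two types. In type (a), $Z=Z^0\cup Y$ and $R$ is the restriction to $Y$, so that $E_i$ is diagonal. In type (b), $Z=Z^0$ and $R$ is an extrapolation.

Until the proof of (H2) we measure lengths in units of $h$, so that $h=1$. To return to the original units, one multiplies $H$ by $h^d$, and $Q_i$, $S_i$, $b_y$ by $h^{d-1}$. The construction has an integer parameter $m\ge\max(r,2p+3)$. Constants $C$ depend only on $\Om$, $p$ and the difference formula, and not on $m$, $h$ or $x_*$.

\subsection{The induced mesh}

A cell is an open unit cube centered at a grid point. We group the cells into a uniform mesh of open cubic blocks of side $m$. A block $B$ is called interior if $\bar B\subset\Om$, and cut if it meets $\Om$ and is not interior.

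\medskip\noindent\rule{\textwidth}{0.35mm}\\
{\bf Algorithm 1:} The merging algorithm.

\vspace{-0.2cm}\noindent\rule{\textwidth}{0.35mm}

$1^\circ$ Attach each cut block to a nearest interior block.

$2^\circ$ For each interior block, form the element $K$ that consists of this block, called its root $B_K$, and of the parts in $\Om$ of the blocks attached to it.

\vspace{-0.2cm}\noindent\rule{\textwidth}{0.35mm}\medskip

The elements form the induced mesh $\cM$. In contrast to \cite{CL1,CL2}, they need not be rectangles, or even connected, and so the simple aggregation of \cite{JL,BVM} suffices. We apply it to blocks rather than cells because the elements must be large compared with the stencil.

Two different elements $K,L$ are neighbors if a block of $K$ and a block of $L$ share a face. Let $e_{KL}$ be the part in $\Om$ of all such faces, with normal $n_{KL}$ pointing from $K$ to $L$. Each element has finite perimeter. Up to null sets, its reduced boundary consists of the sets $e_{KL}$ and of a set $\Ga_K\subset\Ga$ on which its normal is $n$, and the sets $\Ga_K$ partition $\Ga$ \cite[Theorem 16.3]{Maggi}. The next lemma says in what sense all elements are large.

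\begin{lem}\label{lem:mesh}
There is $t_0>0$ such that, if $mh\le t_0$ in the original units, every $K\in\cM$ has the following properties.

{\rm(i)} $K$ has at most $C$ neighbors. The blocks of $K$ and of its neighbors lie in a closed ball $\Delta_K$ of radius $Cm$.

{\rm(ii)} $|\Ga_K|+\sum_L|e_{KL}|\le Cm^{d-1}$, and $\Delta_K$ contains at most $Cm^{d-1}$ grid points within distance $r+d$ of $\Ga$.

{\rm(iii)} Write $|w|_K=\max_{\Delta_K}|w|$. If $L=K$ or $L$ is a neighbor of $K$, then
\begin{equation}\label{inv}
|w|_K+m|\na w|_K\le Cm^{-d/2}\Big(\sum_{x\in\cG\cap B_L}w(x)^2\Big)^{1/2}\le C|w|_K\qquad\forall w\in P_{2p+2}.
\end{equation}
\end{lem}

\begin{proof}
By the interior cone condition, every point of $\Om$ lies within distance $Cm$ of the center of a ball of radius $2\sqrt d\,m$ contained in $\Om$. This ball contains an interior block. Hence an attached block lies within distance $Cm$ of its root, and (i) follows. In a ball of radius $Cm$, the Lipschitz surface $\Ga$ has area at most $Cm^{d-1}$, and its $(r+2d)$-neighborhood has volume at most $Cm^{d-1}$. This gives (ii). For (iii), scale $B_L$ to the unit cube. Since $m\ge2p+3$, the root mean square over the $m^d$ grid points is a norm on $P_{2p+2}$. These norms converge to the $L^2$ norm as $m\to\infty$. They are therefore equivalent, uniformly in $m$, to the $C^1$ norm on a ball of fixed radius.
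\end{proof}

We call $K$ regular if $\dist(K,\Ga)>r+2$. A regular element is a single block, and the stencils of its grid points lie in $Z^0$. The other elements are called layer elements and form the set $\cM^\Ga$.

\subsection{The weights}

We first choose the boundary points. The theorem of Richter and Tchakaloff \cite{Richter,BT} states that the integrals of $N$ integrable functions with respect to a finite measure are reproduced by a rule with at most $N$ points and positive weights. The points can be taken in any set of full measure. Thus for each $K$ there are a set $Y_K\subset\Ga_K$ of at most $(d+1)\dim P_{2p+1}$ points and weights $b_y>0$ such that
\begin{equation}\label{bq}
\sum_{y\in Y_K}b_yw(y)=\int_{\Ga_K}w,\qquad \sum_{y\in Y_K}b_yw(y)n_i(y)=\int_{\Ga_K}wn_i\qquad\forall w\in P_{2p+1},\ 1\le i\le d.
\end{equation}
We set $Y=\bigcup_KY_K$ and $Z_K^0=\cG\cap K$. The nodes of $K$ are $Z_K=Z_K^0\cup Y_K$ in type (a) and $Z_K=Z_K^0$ in type (b).

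The volume weights cannot be fitted to $\int_Kw$, because the neighboring regular elements carry the plain grid sum. The classical link between SBP norms and the Euler--Maclaurin formula \cite{HZ} suggests the right target. On polynomials, averaging over a unit cube has the inverse
\[
\cA=\prod_{i=1}^d\cA_i,\qquad \cA_i=\frac{\pa_i/2}{\sinh(\pa_i/2)},
\]
so $w(x)$ is the integral of $\cA w$ over the cell centered at $x$. The power series of $\cA$ has constant term $1$. Hence $\cA w=w+\dv(\cV w)$ for $w\in P_{2p+2}$, where $\cV$ is a vector of differential operators with constant coefficients.

Let $\theta$ be a smooth function on $\Om$ with $0\le\theta\le1$ and $|\na\theta|\le C$, which vanishes near $\Ga$ and equals $1$ where $\dist(x,\Ga)\ge2$. For $w\in P_{2p+2}$ we define
\begin{gather*}
I_K(w)=\int_K\big(w+\dv(\theta\cV w)\big),\qquad
\Psi_i(w)=\big(w+\dv(\theta\cV w)\big)e_i-(\pa_i\theta)\cV w,\\
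F^i_{KL}(w)=\int_{e_{KL}}\Psi_i(w)\cdot n_{KL}.
\end{gather*}
Then $\Psi_i(w)=we_i$ near $\Ga$, and $\Psi_i(w)=(\cA w)e_i$ near a regular element. Since $\cV$ commutes with $\pa_i$, we have $\dv\Psi_i(w)=\pa_iw+\dv(\theta\cV\pa_iw)$. The Gauss formula gives
\begin{equation}\label{gauss}
I_K(\pa_iw)=\int_{\Ga_K}wn_i+\sum_LF^i_{KL}(w).
\end{equation}
The functional $I_K$ is the same for all directions $i$. By Lemma \ref{lem:mesh},
\begin{equation}\label{Fbound}
\Big|I_K(w)-\int_Kw\Big|+|F^i_{KL}(w)|\le Cm^{d-1}|w|_K,
\end{equation}
where the first term is estimated as an integral over $\pa K$.

On regular elements we set $H_x=1$. In type (a) we set $H_y=m^{1/2}b_y$ for $y\in Y$. The remaining weights are found by a least squares correction, as for quadrature on equidistant points \cite{Huy}.

\begin{lem}\label{lem:weights}
For $K\in\cM^\Ga$ there are numbers $H_x$, $x\in Z_K^0$, with $|H_x-1|\le Cm^{-1/2}$ and
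\begin{equation}\label{vq}
\sum_{x\in Z_K}H_xw(x)=I_K(w)\qquad\forall w\in P_{2p}.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi(w)=I_K(w)-\sum_{x\in Z_K^0}w(x)-\sum_{y\in Z_K\cap Y}H_yw(y)$. We compare $\int_Kw$ with the grid sum cell by cell. Each of the at most $Cm^d$ cells contained in $\Om$ contributes at most $C|\na w|_K\le Cm^{-1}|w|_K$. Each of the at most $Cm^{d-1}$ cells that meet $\Ga$ contributes at most $2|w|_K$. Together with \eqref{Fbound} and $\sum_{Y_K}b_y\le Cm^{d-1}$, this gives $|\phi(w)|\le Cm^{d-1/2}|w|_K$.

Let $z\in P_{2p}$ satisfy $\sum_{x\in\cG\cap B_K}z(x)w(x)=\phi(w)$ for all $w\in P_{2p}$. By \eqref{inv},
\[
|z|_K^2\le Cm^{-d}\phi(z)\le Cm^{-1/2}|z|_K .
\]
We take $H_x=1+z(x)$ in $B_K$ and $H_x=1$ at the other points of $Z_K^0$.
\end{proof}

From now on $m$ is so large that $1/2\le H_x\le3/2$ on $Z^0$. Let $\omega(K)$ be the set of nodes of $K$ and of its neighbors. These sets have bounded overlap, and each has total weight at most $Cm^d$. We write $\|v\|_K$ and $\|v\|_{\omega(K)}$ for the parts of $\|v\|$ that belong to $Z_K$ and $\omega(K)$.

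Let $\Pi_Kv\in P_p$ and $\Pi_K'v\in P_{p+1}$ be the least squares fits to $v$ on $\cG\cap B_K$. By \eqref{inv}, if $L=K$ or $L$ is a neighbor of $K$,
\begin{equation}\label{proj}
|\Pi_Lv|_K+|\Pi_L'v|_K\le Cm^{-d/2}\|v\|_L,\qquad \|\Pi_Kv\|_{\omega(K)}\le C\|v\|_K .
\end{equation}
In type (b) we define $(Rv)_y=(\Pi_K'v)(y)$ for $y\in Y_K$. In both types $R$ is exact on $P_{p+1}$, and
\begin{equation}\label{trace}
\sum_{y\in Y_K}b_y|(Rv)_y|^2\le Cm^{-1/2}\|v\|_K^2 .
\end{equation}
This follows from the choice of $H_y$ in type (a), and from \eqref{proj} and Lemma \ref{lem:mesh}(ii) in type (b). The matrices $E_i$ are now defined by rule 3.

\subsection{The difference operators}

We fix a direction $i$ and write $S=S_i$, $F_{KL}=F^i_{KL}$. Since $m\ge r$, the matrix $S$ couples an element only with itself and its neighbors. For neighbors $K,L$ and $u,v\in P_{p+1}$, we define the grid flux and its defect by
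\[
G_{KL}(v,u)=\sum_{x\in Z_K^0}\sum_{z\in Z_L^0}S_{xz}\big(v(x)u(z)+u(x)v(z)\big),\qquad
N_{KL}(v,u)=F_{KL}(uv)-G_{KL}(v,u).
\]
The form $N_{KL}$ is symmetric in $u,v$, and $N_{LK}=-N_{KL}$. The sum has at most $Cm^{d-1}$ nonzero terms, so by \eqref{Fbound}
\begin{equation}\label{Nbound}
|N_{KL}(v,u)|\le Cm^{d-1}|u|_K|v|_K .
\end{equation}
The following lemma is the reason for the restriction $p\le q-1$.

\begin{lem}\label{lem:flux}
If $K$ or $L$ is regular and $\deg u+\deg v\le2q-1$, then $N_{KL}(v,u)=0$.
\end{lem}

\begin{proof}
The set $e_{KL}$ consists of whole block faces, near which $\Psi_i(w)=(\cA w)e_i$. All stencil connections across these faces are present in $S$. A face parallel to $e_i$ contributes neither to $F_{KL}$ nor to $G_{KL}$. On a face with normal $e_i$, the integral of $\cA w$ is the sum of the values of $\cA_iw$ at the points where the grid lines cross it. The case of the normal $-e_i$ differs only by a sign. It thus suffices to prove, in one variable and with $x,z$ running over the half-integers, that
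\begin{equation}\label{oned}
\sum_{x<0<z}a_{z-x}\big(v(x)u(z)+u(x)v(z)\big)=(\cA_1(uv))(0),
\end{equation}
where $a_k=0$ for $k>r$.

Insert $u=e^{\xi x}$ and $v=e^{\eta x}$, and put $\zeta=\xi+\eta$, $\alpha(\xi)=\sum_ka_ke^{k\xi}$. The terms with $z-x=k$ add up to $a_k(e^{k\xi}+e^{k\eta})(1-e^{-k\zeta})/(2\sinh(\zeta/2))$. The difference of the two sides of \eqref{oned} therefore has the generating function
\[
\frac{(\alpha(\xi)-\xi)+(\alpha(\eta)-\eta)}{2\sinh(\zeta/2)} .
\]
By \eqref{order}, $\alpha(\xi)-\xi$ is an odd power series that starts with $\xi^{2q+1}$. For odd $j$, $\xi^j+\eta^j$ is divisible by $\zeta$. Hence the Taylor series of the generating function starts at total degree $2q$. This is \eqref{oned} for all pairs of monomials of total degree at most $2q-1$.
\end{proof}

We now split the consistency defect of $S+\frac12E_i$ among the layer elements. Let $\Pi_{KL}=\frac12(\Pi_K'+\Pi_L')$. For $K\in\cM^\Ga$, $v\in\R^Z$ and $u\in C^1(\R^d)$, set
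\begin{align}
\rho_K(v,u)={}&\sum_{x\in Z_K}v_x\big(H_x\pa_iu(x)-(Su)_x\big)-\frac12\sum_{y\in Y_K}b_yn_i(y)(Rv)_y(Ru)_y\nonumber\\
&-\frac12\sum_{L\in\cM^\Ga}N_{KL}(\Pi_{KL}v,\Pi_{KL}u),\label{rho}
\end{align}
where the last sum runs over the neighbors of $K$ in $\cM^\Ga$. The terms of this sum cancel in pairs when the $\rho_K$ are added. Their role is to make each local problem solvable.

\begin{lem}\label{lem:rho}
Let $K\in\cM^\Ga$. Then
\begin{align}
&\rho_K(v,u)+\rho_K(u,v)=0&&\forall v\in P_p,\ u\in P_{p+1},\label{skew}\\
&|\rho_K(v,u)|\le Cm^{(d-1)/2}\|v\|_{\omega(K)}|u|_K&&\forall v\in\R^Z,\ u\in P_p.\label{small}
\end{align}
\end{lem}

\begin{proof}
In \eqref{skew}, $R$ and $\Pi_{KL}$ reproduce $u$ and $v$, and $uv\in P_{2p+1}$. The entries of $S$ that couple two nodes of $K$ drop out by skew-symmetry. By \eqref{vq}, \eqref{bq} and \eqref{gauss}, the left-hand side equals
\[
I_K(\pa_i(uv))-\sum_LG_{KL}(v,u)-\int_{\Ga_K}uvn_i-\sum_{L\in\cM^\Ga}N_{KL}(v,u)=\sum_{L\ {\rm regular}}N_{KL}(v,u).
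\]
This vanishes by Lemma \ref{lem:flux}, as $2p+1\le2q-1$.

To prove \eqref{small}, let $|u|_K=1$ and $\|v\|_{\omega(K)}=1$, so that $|\na u|_K\le C/m$. We apply the Cauchy--Schwarz inequality to each part of \eqref{rho}.
\begin{itemize}
\item At a grid point whose stencil lies in $Z^0$ we have $(Su)_x=\pa_iu(x)$, so $|H_x\pa_iu(x)-(Su)_x|\le Cm^{-3/2}$. These points contribute at most $Cm^{(d-3)/2}$.
\item The other grid points lie within distance $r$ of $\Ga$, and there are at most $Cm^{d-1}$ of them. They contribute at most $Cm^{(d-1)/2}$.
\item In type (a), the nodes of $Y_K$ have total weight at most $Cm^{d-1/2}$, and $Su$ vanishes there. They contribute at most $Cm^{d/2-5/4}$ to the first sum.
\item The second sum is at most $Cm^{-1/4}m^{(d-1)/2}$ by \eqref{trace}. The third is at most $Cm^{d/2-1}$ by \eqref{Nbound} and \eqref{proj}.
\end{itemize}
Each bound is at most $Cm^{(d-1)/2}$.
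\end{proof}

Following the single-element algebra of \cite{HDZ}, we extend $\rho_K$ to a skew-symmetric form on grid functions. For $u,v\in\R^Z$ we define
\begin{gather}
c_K(v,u)=\rho_K(v,\Pi_Ku)-\rho_K(u,\Pi_Kv)-\rho_K(\Pi_Kv,\Pi_Ku),\label{cK}\\
v^TQ_iu=v^TS_iu+\frac12v^TE_iu+\sum_{K\in\cM^\Ga}c_K(v,u).\label{Q}
\end{gather}
The construction involves no global system of equations. We arrive at the main result of the paper.

\begin{thm}\label{thm:exist}
Let $\Om\subset\R^d$ be a bounded Lipschitz domain, let the central formula have order $2q$, and let $0\le p\le q-1$. There are $C_*,t_0>0$ such that the following holds for every $\eps\in(0,1/2]$ and every fixed integer $m\ge C_*\eps^{-2}$. For all $h\le t_0/m$ and all positions of the grid, the construction above gives an SBP closure of degree $p$ that satisfies (H1) and (H2). This is true for both types (a) and (b).
\end{thm}

\begin{proof}
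{\it Rules 1--3.} By \eqref{skew}, the last term of \eqref{cK} is skew-symmetric, and hence so is $c_K$. This gives rule 3. Again by \eqref{skew},
\begin{equation}\label{match}
c_K(v,u)=\rho_K(v,u)\qquad\forall v\in\R^Z,\ u\in P_p .
\end{equation}
Put $\tau_K=c_K-\rho_K$. We add \eqref{rho} over $\cM^\Ga$ and use $N_{LK}=-N_{KL}$ and $\Pi_{LK}=\Pi_{KL}$. For every $u\in C^1(\R^d)$ this yields
\begin{equation}\label{split}
(D_iu-\pa_iu,v)_H=\sum_{K\ {\rm regular}}\ \sum_{x\in Z_K}H_xv_x(D_i^0u-\pa_iu)(x)+\sum_{K\in\cM^\Ga}\tau_K(v,u).
\end{equation}
For $u\in P_p$ the right-hand side vanishes by \eqref{order} and \eqref{match}, which proves rule 2. The forms $c_K$ and the matrix $E_i$ involve only nodes of layer elements, and these lie within distance $Cm$ of $\Ga$. This proves rule 1.

{\it Assumption (H1) and rule 4.} From \eqref{small} and \eqref{proj} we obtain
\[
|c_K(v,u)|\le Cm^{-1/2}\|v\|_{\omega(K)}\|u\|_{\omega(K)} .
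\]
We sum over $K$ and use \eqref{trace} for $E_i$. Together with Lemma \ref{lem:weights} and \eqref{bq}, this gives (H1) with $Cm^{-1/2}$ in place of $\eps$. In particular $|(Q_i)_{xz}|\le C(H_xH_z)^{1/2}$. All couplings have range at most $Cm$, and each $Y_K$ has at most $C$ points. So rule 4 holds with a constant $C_0$ that depends on $m$.

{\it Assumption (H2).} We return to the original units, in which \eqref{split} remains valid with $\tau_K$ multiplied by $h^{d-1}$. Let $J$ be the symmetric form with
\[
J(v,v)=m^{-1/2}h^{-1}\sum_{K\in\cM^\Ga}\|v-\Pi_Kv\|_{\omega(K)}^2 .
\]
By \eqref{proj}, $J(v,v)\le Cm^{-1/2}h^{-1}\|v\|^2$. We choose $C_*$ so that all the bounds $Cm^{-1/2}$ above are at most $\eps$. In the rest of the proof, constants may depend on $m$.

Let $\|u\|_{C^{p+2}}\le1$, and let $T_ju$ be the Taylor polynomial of degree $j$ at the center of $\Delta_K$. There are at most $Ch^{1-d}$ layer elements, and $\|u-\Pi_Ku\|_{\omega(K)}\le Ch^{d/2+p+1}$ on each of them. Moreover, $R$ reproduces $T_{p+1}u$. This proves \eqref{H2b}.

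The first sum in \eqref{split} is at most $Ch^{p+1}\|v\|$, since $D_i^0$ is exact on $P_{p+1}$. For the second sum, inspection of \eqref{rho} and \eqref{cK} gives
\begin{equation}\label{crude}
|\tau_K(v,w)|\le Ch^{d/2}\|v\|_{\omega(K)}\big(h^{-1}|w|_K+|\na w|_K\big)\qquad\forall w\in C^1(\R^d).
\end{equation}
By \eqref{match}, $\tau_K(v,w)=0$ if $w\in P_p$. It also vanishes if $v\in P_p$ and $w\in P_{p+1}$, because then
\[
c_K(v,w)=-c_K(w,v)=-\rho_K(w,v)=\rho_K(v,w)
\]
by \eqref{match} and \eqref{skew}. Therefore
\[
\tau_K(v,u)=\tau_K(v-\Pi_Kv,\,u-T_pu)+\tau_K(\Pi_Kv,\,u-T_{p+1}u),
\]
and \eqref{crude} yields
\[
|\tau_K(v,u)|\le Ch^{d/2+p}\big(\|v-\Pi_Kv\|_{\omega(K)}+h\|v\|_K\big).
\]
Summing over the at most $Ch^{1-d}$ layer elements, we obtain the bound $Ch^{p+1}J(v,v)^{1/2}+Ch^{p+3/2}\|v\|$. This proves \eqref{H2a}.
\end{proof}

\section{The order barrier}

On a box, tensor products give closures of degree $q$. In this section we show that the loss of one degree in Theorem \ref{thm:exist} is caused by the geometry and not by the construction. Consider transport parallel to an oblique wall. The leading errors of the $D_i^0$ are anisotropic, and so the discrete energy flux has a small component normal to the wall. A closure of degree $q$ has no way to absorb it. The proof computes this flux.

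\begin{thm}\label{thm:barrier}
Let the central formula have exact order $2q$. Suppose that $\Ga$ is differentiable at a point $x_0$ at which the normal has two nonzero components of different modulus. Then there is no SBP closure of degree $q$ or higher, whether the norm is diagonal or not.
\end{thm}

\begin{proof}
Assume that a closure of degree $q$ exists. Let $\nu$ be the unit inner normal at $x_0$, and choose $i,j$ such that
\[
\kappa:=\nu_i\nu_j(\nu_i^{2q}-\nu_j^{2q})\ne0 .
\]
We use the coordinates $(x-x_0)/h$, in which the grid spacing is $1$, and write $x=s\nu+x^\perp$ with $x^\perp\perp\nu$. On every fixed ball in these coordinates, $\Ga$ converges uniformly to the plane $s=0$ as $h\to0$, and $\Om$ converges to the side $s>0$. Set
\[
Q=\nu_jQ_i-\nu_iQ_j,\qquad u=s^q .
\]
Since $\nu_j\pa_iu-\nu_i\pa_ju=0$, rule 2 gives $Qu=0$, whatever the matrix $H$ is.

Let $\chi_1\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\chi_2\in C_0^\infty(\nu^\perp)$ have integral $1$. For $L\ge\ell\ge2C_0+2r+2$ put $\psi(s)=\chi_1(s/\ell)$ and $\chi(x)=\psi(s)\chi_2(x^\perp/L)$. We evaluate $\Lambda=u^TQ(\chi u)$ in two ways.

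First, $Qu=0$ and rules 2 and 3 give
\[
\Lambda=u^T(Q+Q^T)(\chi u)=\sum_{y\in Y}b_y(\nu_jn_i-\nu_in_j)(y)\,u(y)\,(R(\chi u))_y .
\]
For fixed $\ell$ and $L$, rule 4 shows that the nonzero terms are bounded in number and come from a fixed ball. In this ball $u(y)\to0$ uniformly on $\Ga$, and the other factors are bounded. Hence
\begin{equation}\label{zero}
\Lambda\to0\qquad\mbox{as }h\to0 .
\end{equation}

Second, $Qu=0$ gives $\Lambda=\sum_{x,z}u(x)Q_{xz}(\chi(z)-\chi(x))u(z)$. By rule 4, there are at most $C_\ell L^{d-1}$ nonzero terms, where $C_\ell$ is independent of $L$ and $h$. In these terms $|u|\le C_\ell$ and
\[
\chi(z)-\chi(x)=\chi_2(x^\perp/L)\big(\psi(s(z))-\psi(s(x))\big)+O(1/L).
\]
The first term on the right vanishes unless $|s(x)|\ge\ell-C_0>C_0+1$. By rule 1, for small $h$ the nodes near the support of $\chi$ with $|s|>C_0+1$ are exactly the grid points with $s>C_0+1$, and they carry the central formula. Therefore
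\begin{equation}\label{bulk}
\Big|\Lambda-\sum_{x\in\cG}\varphi(x)\Big|\le C_\ell L^{d-2},\qquad \varphi(x)=\chi_2(x^\perp/L)\big(\nu_j\Theta_{\nu_i}(s)-\nu_i\Theta_{\nu_j}(s)\big).
\end{equation}
Here, for $|c|\le1$, $\Theta_c(s)=0$ if $s\le0$, and
\[
\Theta_c(s)=\sum_ka_k\big(\psi(s+kc)-\psi(s)\big)s^q(s+kc)^q\qquad\mbox{if }s>0 .
\]

The function $\Theta_c$ is smooth and supported in $[\ell-r,2\ell+r]$, and its derivative of order $l$ is $O(\ell^{2q-l})$. Take $l=2q+d+2$. Since $l>d$ and $L\ge\ell$, the Poisson summation formula gives, for every position of the grid,
\begin{equation}\label{poisson}
\Big|\sum_{x\in\cG}\varphi(x)-\int_{\R^d}\varphi\Big|\le C\sum_{|\beta|=l}\|\pa^\beta\varphi\|_{L^1}\le CL^{d-1}\ell^{2q+1-l}\le CL^{d-1}/\ell,
\end{equation}
where $C$ is independent of $\ell$ and $L$.

It remains to compute the integral. Writing $\psi(s+b)-\psi(s)=\int_s^{s+b}\psi'$ and changing the order of integration, we find
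\begin{gather*}
\int_\R\Theta_c=\int_0^\infty\psi'(\sigma)\sum_ka_kW(\sigma,kc)\,d\sigma,\\
W(\sigma,b)=\int_{\sigma-b}^\sigma s^q(s+b)^q\,ds=b\int_0^1\big(\sigma-b(1-t)\big)^q(\sigma+bt)^q\,dt .
\end{gather*}
This is a polynomial of degree $2q+1$ in $b$. The coefficient of $b$ is $\sigma^{2q}$, and that of $b^{2q+1}$ is $\beta_q=(-1)^q(q!)^2/(2q+1)!$. By \eqref{order},
\[
\sum_ka_kW(\sigma,kc)=c\,\sigma^{2q}+\gamma\beta_qc^{2q+1}.
\]
The term that is linear in $c$ cancels in $\nu_j\Theta_{\nu_i}-\nu_i\Theta_{\nu_j}$. Since $\int_0^\infty\psi'=-1$, we get $\int\varphi=-\gamma\beta_q\kappa L^{d-1}$. Now \eqref{bulk} and \eqref{poisson} show that, for all small $h$,
\[
\big|L^{1-d}\Lambda+\gamma\beta_q\kappa\big|\le C/\ell+C_\ell/L .
\]
We choose first $\ell$ and then $L$ so large that the right-hand side is less than $|\gamma\beta_q\kappa|/2$. This contradicts \eqref{zero}.
\end{proof}

Every unit vector occurs as a normal of a bounded $C^1$ domain. Theorems \ref{thm:exist} and \ref{thm:barrier} thus show that on every such domain the maximal degree of an SBP closure is exactly $q-1$. The same holds for every polygon with a side that is not parallel to an axis or to a diagonal of the grid. The barrier concerns the degree of closures of the one-dimensional formulas $D_i^0$. It does not apply to interior stencils that involve several directions, and we do not claim that it bounds the order of convergence.

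\section{Examples}

We illustrate the theorems by three applications. We report no computations. The constant $C_*$ has not been optimized, and the smallest block size $m$ that works in practice remains to be determined.

\begin{exmp}
(Acoustics with a rigid wall) Let $u=(\pi,\mathbf v)$ consist of the pressure and the velocity, and take in \eqref{pde}
\[
A_n=\begin{pmatrix}0&n^T\\ n&0\end{pmatrix},\qquad M=\begin{pmatrix}0&-n^T\\ n&0\end{pmatrix},\qquad f=0,\quad g=0 .
\]
The boundary condition is $\mathbf v\cdot n=0$. Take $p=q-1$. Since $M$ is skew-symmetric, the method with $\mu=0$ conserves $\|U\|$ exactly, and it converges with order $q-1/2$ for smooth solutions. With $\mu=1$ the order is $q$, and dissipation acts only in a layer of width $O(h)$.
\end{exmp}

\begin{exmp}
(Explicit time stepping) Write \eqref{scheme} with $f=0$, $g=0$ as $U'=\mathcal LU$. By \eqref{stab}, the numerical range of $\Delta t\,\mathcal L$ in the product $(\cdot,\cdot)_H$ lies in the left half-disk of radius $(\lambda+C_A\eps)\Delta t/h$. The numerical range is a $(1+\sqrt2)$-spectral set \cite{CP}. As in \cite{TadRK}, a Runge--Kutta method whose stability region contains this half-disk therefore satisfies $\|U^k\|\le(1+\sqrt2)\|U^0\|$ for all steps $k$. For the three-stage method of order three, this holds if
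\[
\Delta t\le\frac{\sqrt3\,h}{\lambda+C_A\eps}.
\]
On the whole grid, without any boundary, the stability limit of the same method is $\sqrt3\,h/\lambda$.
\end{exmp}

\begin{exmp}
(Nonlinear systems) Consider $\pa_tu+\sum_i\pa_if_i(u)=0$ with a convex entropy $\eta$, entropy variables $V=\eta'(u)$ and entropy potentials $\psi_i$. Let $f_i^*$ be symmetric and consistent two-point fluxes that satisfy the condition of Tadmor \cite{Tad87},
\[
(V(u)-V(w))\cdot f_i^*(u,w)=\psi_i(u)-\psi_i(w).
\]
With a closure of type (a), the flux differencing scheme of \cite{FC,ChenShu} reads
\[
H_xU_x'+\sum_{i=1}^d\sum_{z\in Z}(Q_i-Q_i^T)_{xz}f_i^*(U_x,U_z)+b_x\hat f_x=0,\qquad x\in Z .
\]
Here $\hat f_y$ is a boundary flux for $y\in Y$, and $b_x=0$ for $x\in Z^0$. The double sum cancels when summed over $x$, so the scheme is conservative. Next multiply by $V(U_x)$ and sum over $x$. Tadmor's condition and $(Q_i-Q_i^T)1=-E_i1$ give
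\[
\frac{d}{dt}\sum_{x\in Z}H_x\eta(U_x)=-\sum_{y\in Y}b_y\Big(V(U_y)\cdot\hat f_y-\sum_{i=1}^d\psi_i(U_y)n_i(y)\Big).
\]
Thus every entropy stable boundary flux gives an entropy stable semidiscrete scheme on the unfitted grid, for every $q$ and every Lipschitz domain.
\end{exmp}

\begin{thebibliography}{99}\small

\bibitem{AD} S. Abarbanel and A. Ditkowski, Asymptotically stable fourth-order accurate schemes for the diffusion equation on complex shapes, J. Comput. Phys. 133 (1997).

\bibitem{AWW} M. Almquist, S. Wang and J. Werpers, Order-preserving interpolation for summation-by-parts operators at nonconforming grid interfaces, SIAM J. Sci. Comput. 41 (2019).

\bibitem{AP} D. Appel\"o and N. A. Petersson, A fourth-order accurate embedded boundary method for the wave equation, SIAM J. Sci. Comput. 34 (2012).

\bibitem{BVM} S. Badia, F. Verdugo and A. F. Mart\'in, The aggregated unfitted finite element method for elliptic problems, Comput. Methods Appl. Mech. Engrg. 336 (2018).

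\bibitem{BT} C. Bayer and J. Teichmann, The proof of Tchakaloff's theorem, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{CGA} M. H. Carpenter, D. Gottlieb and S. Abarbanel, Time-stable boundary conditions for finite-difference schemes solving hyperbolic systems, J. Comput. Phys. 111 (1994).

\bibitem{ChenShu} T. Chen and C.-W. Shu, Entropy stable high order discontinuous Galerkin methods with suitable quadrature rules for hyperbolic conservation laws, J. Comput. Phys. 345 (2017).

\bibitem{CLX} Z. Chen, K. Li and X. Xiang, An adaptive high-order unfitted finite element method for elliptic interface problems, Numer. Math. 149 (2021).

\bibitem{CL1} Z. Chen and Y. Liu, An arbitrarily high order unfitted finite element method for elliptic interface problems with automatic mesh generation, J. Comput. Phys. 491 (2023).

\bibitem{CL2} Z. Chen and Y. Liu, An arbitrarily high order unfitted finite element method for elliptic interface problems with automatic mesh generation, Part II. Piecewise-smooth interfaces, arXiv:2403.03418.

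\bibitem{CP} M. Crouzeix and C. Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, SIAM J. Matrix Anal. Appl. 38 (2017).

\bibitem{FC} T. C. Fisher and M. H. Carpenter, High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains, J. Comput. Phys. 252 (2013).

\bibitem{Fried} K. O. Friedrichs, Symmetric positive linear differential equations, Comm. Pure Appl. Math. 11 (1958).

\bibitem{FKXZ} P. Fu, G. Kreiss, Z. Xin and S. Zahedi, High-order discontinuous cut finite element methods for scalar hyperbolic conservation laws, arXiv:2609.08880.

\bibitem{Gus} B. Gustafsson, The convergence rate for difference approximations to mixed initial boundary value problems, Math. Comp. 29 (1975).

\bibitem{HDZ} J. E. Hicken, D. C. Del Rey Fern\'andez and D. W. Zingg, Multidimensional summation-by-parts operators: general theory and application to simplex elements, SIAM J. Sci. Comput. 38 (2016).

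\bibitem{HYK} J. E. Hicken, G. Yan and S. Kaur, Constructing stable, high-order finite-difference operators on point clouds over complex geometries, arXiv:2409.00809.

\bibitem{HZ} J. E. Hicken and D. W. Zingg, Summation-by-parts operators and high-order quadrature, J. Comput. Appl. Math. 237 (2013).

\bibitem{Huy} D. Huybrechs, Stable high-order quadrature rules with equidistant points, J. Comput. Appl. Math. 231 (2009).

\bibitem{JL} A. Johansson and M. G. Larson, A high order discontinuous Galerkin Nitsche method for elliptic problems with fictitious boundary, Numer. Math. 123 (2013).

\bibitem{KP} H.-O. Kreiss and N. A. Petersson, A second order accurate embedded boundary method for the wave equation with Dirichlet data, SIAM J. Sci. Comput. 27 (2006).

\bibitem{KS74} H.-O. Kreiss and G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in Mathematical Aspects of Finite Elements in Partial Differential Equations, Academic Press, 1974.

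\bibitem{KS77} H.-O. Kreiss and G. Scherer, On the existence of energy estimates for difference approximations for hyperbolic systems, Technical report, Uppsala University, 1977.

\bibitem{LLN} V. Linders, T. Lundquist and J. Nordstr\"om, On the order of accuracy of finite difference operators on diagonal norm based summation-by-parts form, SIAM J. Numer. Anal. 56 (2018).

\bibitem{Liu} Y. Liu, A merged-cell discontinuous Galerkin method for scalar conservation laws on curved domains, arXiv:2609.32107.

\bibitem{LN} T. Lundquist and J. Nordstr\"om, On the suboptimal accuracy of summation-by-parts schemes with non-conforming block interfaces, Technical report, Link\"oping University, 2015.

\bibitem{Maggi} F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems, Cambridge University Press, 2012.

\bibitem{MA} K. Mattsson and M. Almquist, A high-order accurate embedded boundary method for first order hyperbolic equations, J. Comput. Phys. 334 (2017).

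\bibitem{Richter} H. Richter, Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten, Bl. Deutsch. Ges. Versicherungsmath. 3 (1957).

\bibitem{SBL} N. Sharan, P. T. Brady and D. Livescu, High-order dimensionally-split Cartesian embedded boundary method for non-dissipative schemes, J. Comput. Phys. 464 (2022).

\bibitem{Strand} B. Strand, Summation by parts for finite difference approximations for $d/dx$, J. Comput. Phys. 110 (1994).

\bibitem{SN} M. Sv\"ard and J. Nordstr\"om, Review of summation-by-parts schemes for initial-boundary-value problems, J. Comput. Phys. 268 (2014).

\bibitem{Tad87} E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws. I, Math. Comp. 49 (1987).

\bibitem{TadRK} E. Tadmor, Runge--Kutta methods are stable, arXiv:2312.15546.

\bibitem{TC} C. G. Taylor and J. Chan, An entropy stable high-order discontinuous Galerkin method on cut meshes, arXiv:2412.13002.

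\end{thebibliography}

\end{document}
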